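# Partial barriers and the breakdown of $K^{5/2}$ diffusion for a kicked particle in an infinite square well

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the classical motion of a weakly kicked particle in an infinite square well, for which simulations gave normal diffusion with coefficient $D\propto K^{5/2}$. For every small $K$ we prove that the typical momentum change after $n$ kicks is at most of order $(K^{5/2}n)^{1/2}$ when $K^{-1/2-\varepsilon}\le n\le K^{-3/2+\varepsilon}$. On these time scales the motion nevertheless has no Brownian limit with a coefficient of order $K^{5/2}$. Near an explicit sequence $K_N\asymp N^{-2}$ the typical spreading rate falls to $K^3$ or less, up to logarithms. Along a finely tuned sequence the Brownian limit also fails at time $K^{-5/2}$. The proofs rest on a construction of almost invariant curves.

---

Transport in a weakly perturbed twist map is governed by the curves that encircle its phase cylinder. For a smooth force, KAM curves confine the momentum. For a force with a jump, the accepted picture is slow diffusion with $D\propto K^{5/2}$, where $K$ is the kick strength. This exponent was obtained for the hyperbolic sawtooth map from simulations and a Markov model [1], and it has been reported for other discontinuous maps [2]. Li, Liu, Gu and Hu [3] found it numerically for a kicked particle in a square well.

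At the phase used in [3], however, the force has a negative mean slope between its jumps. Its linear prototype is therefore the elliptic sawtooth map [4], where simulations show anomalous transport [5]. Accelerator modes have been found in that map at slopes of order one [6], and in the well itself [7]. We know of no rigorous estimate of diffusive size for the well at small $K$.

Our starting idea comes from continuous, piecewise smooth maps. Hénon and Wisdom [8] observed that an invariant curve can survive when two singularities cancel along an orbit. Bullett [9] proved that such curves exist at special parameters of the piecewise linear standard map. Chirikov and Vecheslavov [10] showed numerically that they suppress diffusion at nearby parameters. We measure their effect by the flux across a curve, as in [11].

This letter has two aims. The first is to carry the cancellation over to the discontinuous, nonlinear force of the well, with quantitative control of the flux. The second is to deduce that $K^{5/2}$ is an upper bound on the spreading rate in a range of times, but is not the coefficient of a diffusion there.

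The model of [3] is

$$\mathcal H=\frac{p^2}{2}+k\cos(q+\alpha)\sum_n\delta(t-nT),\qquad 0<q<\pi, \tag{1}$$

with elastic walls. We fix $0<\alpha<\pi$, which includes the value $\alpha=1$ used there. Put $K=kT>0$, measure $p$ in units of $1/T$, and unfold the reflections. One period is then the area-preserving map

$$F:\quad p_{n+1}=p_n+Kf(x_n),\qquad x_{n+1}=x_n+p_{n+1}\pmod{2\pi}. \tag{2}$$

Here $f$ is odd and $2\pi$-periodic, and $f(x)=\sin(x+\alpha)$ on $(0,\pi)$. We call the points of $\pi\mathbb Z$ *walls* and the intervals between them *cells*.

**Main results** -- Draw $(x_0,p_0)$ from a probability density on $[0,2\pi)^2$. The density may depend on $K$, but is bounded by a fixed constant. For example, it may be uniform on the stochastic region, provided the area of that region stays bounded below. Put

$$R_n=\max_{m\le n}|p_m-p_0|.$$

Fix $0<\varepsilon<1/2$. Constants $C$ depend only on $\alpha$, $\varepsilon$ and the density bound. Terms $o(1)$ vanish as $K\to0$, uniformly in $n$ and $\lambda$.

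**Theorem 1.** *For all $\lambda\ge1$ and*

$$K^{-1/2-\varepsilon}\le n\le K^{-3/2+\varepsilon}, \tag{3}$$

*we have $\mathbb P\big(R_n>\lambda\sqrt{K^{5/2}n}\,\big)\le C/\lambda+o(1)$.*

For longer times, parametrize the kick strength by a large real number $\nu$:

$$K=K_\nu=\frac{2\pi}{\sin\alpha}\,\sin^2\frac{\pi}{2\nu}. \tag{4}$$

**Theorem 2.** *Let $N$ be an odd integer nearest to $\nu$, and let $\varphi$ be Euler's function. For all $n\ge1$ and $\lambda\ge1$,*

$$\mathbb P\left(R_n>\lambda\Big[\frac1{\varphi(N)}+n\big(K^2|\nu-N|+K^{5/2}|\ln K|^C\big)\Big]\right)\le \frac C\lambda+o(1).$$

If $|\nu-N|\le1/N$, the typical displacement is thus at most $K^{1/2}|\ln K|^C$ up to time $n=K^{-2}$. The diffusion law predicts $K^{1/4}$ at that time. Equivalently, the typical rate $R_n^2/n$ at that time is at most $K^3|\ln K|^C$.

**Theorem 3.** *The finite-dimensional distributions of*

$$t\mapsto \frac{p_{\lfloor nt\rfloor}-p_0}{\sqrt{K^{5/2}n}},\qquad t\ge0,$$

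*do not converge to those of a Brownian motion of positive variance in either of the following cases:*

*(a) along any sequence $K\to0$, with any $n=n(K)$ satisfying (3);*

*(b) with $n=\lfloor K^{-5/2}\rfloor$, along a sequence $K\to0$ constructed below.*

**Invariant polygons** -- Let $h$ be continuous, nondecreasing and piecewise $C^1$, with $h(u+2N)=h(u)+2\pi$. For an integer $a$ put $P(u)=h(u)-h(u-a)$. The curve $\Gamma=\{(h(u),P(u))\}$ encircles the cylinder and meets each vertical line in a point or a segment. We call it a *barrier*. Its *leak* $\Phi$ is the area of the set of points that change side under one application of $F$.

**Lemma 1.** *The leak is*

$$\Phi=\int_0^{2N}|e(u)|\,h'(u)\,du,\qquad e(u)=h(u+a)-2h(u)+h(u-a)-Kf(h(u)). \tag{5}$$

*Proof.* Free flight is a homeomorphism that preserves the ends of the cylinder and maps $\{(h(u),P(u+a))\}$ onto $\Gamma$. So for almost every $x=h(u)$, the point $F(x,p)$ lies above $\Gamma$ exactly when $p+Kf(x)>P(u+a)$, that is, when $p>P(u)+e(u)$. The point $(x,p)$ lies above $\Gamma$ exactly when $p>P(u)$. Integrate over $x$. ∎

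Let $s$ be the $\pi$-periodic sawtooth with $s(x)=x-\pi/2$ on $(0,\pi)$. The force $f$ jumps by $2\sin\alpha$ at every wall, so

$$f=-\gamma s+g,\qquad \gamma=\frac{2\sin\alpha}{\pi}, \tag{6}$$

where $g$ is odd and $C^1$, and $g''=-f$ in each cell. Write

$$\Delta v_n=v_{n+1}-2v_n+v_{n-1},\qquad \kappa=\gamma K_N=2-2\cos\frac\pi N,\qquad L=\Delta+\kappa,$$

$$S_n=\sin\frac{\pi n}N,\qquad w=\pi\tan\frac{\pi}{2N}.$$

Then $LS=0$, $S_0=S_N=0$ and $w\sum_{n=0}^{N-1}S_n=\pi$.

Let $a$ be coprime to $N$, and let $ar\equiv1\pmod N$ with $0<r<N$. Define $h_0$ to be continuous, with $h_0(0)=0$ and slope $w|\sin(\pi ir/N)|$ on $[i-\frac12,i+\frac12]$ for each integer $i$. It is odd, it vanishes on $[-\frac12,\frac12]$, and $h_0(u+N)=h_0(u)+\pi$.

**Lemma 2.** *For $\frac12\le u\le N-\frac12$,*

$$h_0(u+a)-2h_0(u)+h_0(u-a)+\kappa\big(h_0(u)-\pi/2\big)=0. \tag{7}$$

*Proof.* On $[i-\frac12,i+\frac12]$ with $0<i<N$, the left side has slope $w(LS)_n=0$, where $n=ir \bmod N$. It is therefore constant. It changes sign under $u\mapsto N-u$, so it vanishes. ∎

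Without $g$, the polygon defined by $h_0$ would have zero leak at $K=K_N$. A vertical segment on a wall makes half a turn in $N$ kicks and lands on a wall again. This is the discontinuous counterpart of the curves of [8,9]. The term $g$ is as large as the sawtooth, however, and we must show that its effect averages out to high order.

**Small denominators** -- From now on $N$ is large and odd, $a=2b$ and $\omega=2\pi b/N$. Let $|x|_{\mathbb Z}$ be the distance from $x$ to $\mathbb Z$. We call $b/N$ *$A$-good* if

$$|mb/N|_{\mathbb Z}\ge \frac1{Am}\qquad(0<m<N).$$

Assume this holds with $2\le A\le\ln^2N$. We write $B$ for any bound of the form $CA^C$, and $\Lambda$ for any bound of the form $C(\ln N)^C$.

For sequences $v_0,\dots,v_N$ with $v_0=v_N=0$, and $y_1,\dots,y_{N-1}$, put

$$\|v\|_+=\max_n|v_{n+1}-v_n|,\qquad [v]=\sum_{n \bmod N}|\Delta v_n|,\qquad \|y\|_-=\max_m\Big|\sum_{n\le m}y_n\Big|.$$

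In $[v]$ the sequence is extended periodically. Products are pointwise, and $\langle y,v\rangle=\sum_ny_nv_n$. Telescoping and summation by parts give

$$\begin{gathered}|v_n|\le\tfrac N2S_n\|v\|_+,\qquad \|Sv\|_+\le C\|v\|_+,\qquad \|v\|_+\le2\|\Delta v\|_-,\\ |\langle y,v\rangle|\le\|yv\|_-\le2N\|y\|_-\|v\|_+ .\end{gathered} \tag{8}$$

For $j\in\{0,1\}$, $0\le n\le N$ and $|t|\le\frac12$, define

$$\bar x_n=j\pi+n\omega,\qquad X_n(t)=h_0(jN+na+t)=\bar x_n+Z_n+twS_n .$$

Here $Z_n=h_0(na)-n\omega$ does not depend on $j$. For $0<n<N$, the point $X_n(t)$ lies in the closed cell containing $\bar x_n$.

**Lemma 3.** *We have $S_r\ge1/A$, and*

$$\|f(\bar x)\|_-+\|s(\bar x)\|_-\le\Lambda,\qquad \|g(\bar x)\|_-+\|g'(\bar x)\|_-\le B, \tag{9}$$

$$|\langle\psi(\bar x),v\rangle|\le\begin{cases}BN[v],&\psi=f,\\ \Lambda[v],&\psi=g',\\ B[v],&\psi=g,\ \sin,\ \cos,\end{cases} \tag{10}$$

$$\|Z\|_\infty\le B/N,\qquad \|Z\|_+\le\Lambda/N^2,\qquad [S^2Z]\le C/N. \tag{11}$$

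*Proof.* For $M<N$, the numbers $mb/N$ with $0\le m\le M$ are $1/(AM)$-separated modulo one. Hence

$$\sum_{m=1}^M|mb/N|_{\mathbb Z}^{-1}\le CAM\ln(2M),\qquad \sum_{m=1}^M|mb/N|_{\mathbb Z}^{-2}\le CA^2M^2 .$$

Suppose $\psi$ has mean zero and its derivative of order $d-1$ has bounded variation. The discrete Fourier coefficients of $N$ equally spaced samples of $\psi$ then satisfy $|c_0|\le CN^{-d}$, and $|c_m|\le C|m|^{-d}$ for $0<|m|<N/2$. Summing geometric series, or summing by parts twice, gives

$$\|\psi(\bar x)\|_-\le C+C\sum_{0<m<N/2}\frac{m^{-d}}{|mb/N|_{\mathbb Z}},$$

$$|\langle\psi(\bar x),v\rangle|\le C[v]\Big(N^{2-d}+\sum_{0<m<N/2}\frac{m^{-d}}{|mb/N|_{\mathbb Z}^2}\Big).$$

We have $d=1$ for $f$ and $s$, $d=2$ for $g'$, and $d=3$ for $g$, $\sin$ and $\cos$. Dyadic summation proves (9) and (10).

For $m=2\min(r,N-r)$ we have $mb\equiv\pm1\pmod N$, so $S_r\ge m/N\ge1/A$.

Next, $r/N$ is $2A$-good. Indeed, if $c\equiv mr$ with $0<|c|<N/2$, then $2cb\equiv m$, so $m/N\ge1/(2A|c|)$. Apply the partial-sum bound, with $r$ in place of $b$ and $d=2$, to $|\sin(x/2)|-2/\pi$. It gives $|h_0(i)-\pi i/N|\le B/N$ for all integers $i$, which is the first bound in (11).

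By (7), $\Delta Z=-\kappa(s(\bar x)+Z)$. With (8) and (9) this gives the second bound. The third follows from the product rule and $|\Delta Z_n|\le CN^{-2}$ for $0<n<N$. ∎

**Barriers in the well** -- The following estimate is the core of the letter.

**Proposition.** *Let $b/N$ be $A$-good. There is a number $\delta_*$, independent of $K$, with $|\delta_*|\le\Lambda N^{-2}$ and the following property. If $N$ is large and $K=K_N(1+\delta)$ with $|\delta|\le N^{-\varepsilon/2}$, then $F$ has a barrier in the strip $|p-\omega|\le\Lambda N^{-2}$ with leak*

$$\Phi\le CN^{-3}\big(|\delta-\delta_*|+BN^{-2}\big). \tag{12}$$

*Proof.* Put $\sigma=|\delta|+1/N$, so that $\Lambda\sigma\to0$. At site $n$, let $f,g,s$ denote the analytic continuations of these functions from the cell containing $\bar x_n$. Step 5 shows that the solution stays in that cell.

Define $\chi=\chi(t)$ by $\chi_r=\frac12-t$, $\chi_{N-r}=\frac12+t$, and $\chi_n=0$ otherwise. Then $\langle\chi,S\rangle=S_r$ for all $t$. For each $j$ and $t$ we seek a number $\mu$ and a sequence $x=X(t)+\eta$ such that

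$$\Delta x-Kf(x)=\mu\chi,\qquad \langle\chi,\eta\rangle=0,\qquad\eta_0=\eta_N=0. \tag{13}$$

By (6) and (7), the first equation is equivalent to

$$L\eta-\mu\chi=Kg(x)-\delta\kappa s(x).$$

*Step 1: the linear problem.* The system $Lv-\mu\chi=y$, $\langle\chi,v\rangle=z$, $v_0=v_N=0$ has a unique solution, and

$$\|v\|_+\le B\big(\|y\|_-+|z|/N\big). \tag{14}$$

Indeed, pairing with $S$ forces $\mu=-\langle y,S\rangle/S_r$, so $|\mu|\le B\|y\|_-$. The sequence

$$v_n^0=\sum_{0<m<n}\frac{S_{n-m}}{S_1}(y_m+\mu\chi_m)$$

solves the equation and vanishes at both ends. Its increments are sums of $y+\mu\chi$ against cosine weights of bounded total variation. Thus $\|v^0\|_+\le B\|y\|_-$. The kernel of $L$ with these boundary conditions is spanned by $S$. Adding $(z-\langle\chi,v^0\rangle)S/S_r$ gives the solution and proves (14).

*Step 2: existence and uniqueness.* Suppose $\|\eta\|_\infty\le1/N$. Then $\zeta=x-\bar x$ satisfies $\|\zeta\|_\infty\le B/N$, so $\|g'(x)\|_-\le B$ by (9). The derivative of $Kg(x)-\delta\kappa s(x)$ is multiplication by $Q=Kg'(x)-\delta\kappa$, and

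$$\|Q\|_-\le B\sigma/N,\qquad \|Qv\|_-\le B\sigma\|v\|_+ . \tag{15}$$

By (14) and (15), the difference $v$ of two solutions obeys $\|v\|_+\le B\sigma\|v\|_+$. So (13) has at most one solution with $\|\eta\|_\infty\le1/N$.

For existence, let $\Delta U=Kg(\bar x)$ with $U_0=U_N=0$. Each row $G$ of the Dirichlet Green function of $\Delta$ has $[G]=2$. Hence (8)–(10) give $\|U\|_\infty+\|U\|_+\le BN^{-2}$. Writing $\eta=U+\rho$, we must solve

$$L\rho-\mu\chi=K\big(g(x)-g(\bar x)\big)-\delta\kappa s(x)-\kappa U,\qquad\langle\chi,\rho\rangle=-\langle\chi,U\rangle .$$

On the ball $\|\rho\|_+\le N^{-2}$ we have $\|\eta\|_\infty\le1/N$, $\|\zeta\|_+\le\Lambda N^{-2}$ and $\|s(x)\|_-\le\Lambda$. Also

$$\|g(x)-g(\bar x)\|_-\le\|g'(\bar x)\zeta\|_-+CN\|\zeta\|_\infty^2\le\Lambda/N .$$

Solving the linear problem therefore maps this ball into $\|\rho\|_+\le\Lambda\sigma N^{-2}$. By (15) the map is a contraction. Its fixed point is $C^1$ in $t$ and satisfies

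$$\|\rho\|_+\le\Lambda\sigma N^{-2},\qquad\|\eta\|_\infty\le\Lambda\sigma/N,\qquad\|\zeta\|_+\le\Lambda N^{-2}. \tag{16}$$

*Step 3: the shift $\delta_*$.* For the two choices of $j$ define

$$\Sigma_j=\langle g'(\bar x)-f(\bar x)Z,\,S^2\rangle,\qquad \delta_*=\frac{2\Sigma_0}{\gamma N}.$$

Since $[S^2]+[S^3]\le C/N$, estimates (8)–(11) give $|\Sigma_j|\le\Lambda/N$. Hence $|\delta_*|\le\Lambda N^{-2}$. We also have

$$f(x)-f(x+\pi)=2\cos\alpha\sin x,\qquad g'(x)-g'(x+\pi)=2\cos\alpha\cos x .$$

So (10) and (11) give $|\Sigma_0-\Sigma_1|\le B/N$.

Taylor's formula, with $g''=-f$, yields

$$\langle g'(x),S^2\rangle=\Sigma_j-\langle f(\bar x),\,twS^3+S^2U+S^2\rho\rangle+O(B/N).$$

Each of the three pairings on the right is $O(B/N)$. For the first use (10), and for the second use $\|U\|_\infty\le BN^{-2}$. The third is at most $\Lambda\sigma/N$ by (8), (9) and (16). Finally, $\sum S_n^2=N/2$ and $|\delta\delta_*|\le N^{-2}$, so

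$$\langle Q,S^2\rangle=\frac{\kappa N}{2}\big(\delta_*-\delta+O(BN^{-2})\big). \tag{17}$$

*Step 4: the size of $\mu$.* The force is odd, and $X_n(0)+X_{N-n}(0)=(2j+a)\pi\in2\pi\mathbb Z$. At $t=0$, therefore, the substitution $\eta_n\mapsto-\eta_{N-n}$, $\mu\mapsto-\mu$ preserves (13). Uniqueness gives $\mu(0)=0$.

Let a dot denote $d/dt$, and write $\dot x=cwS+v$ with $\langle\chi,v\rangle=0$. Differentiating the constraint gives $(c-1)wS_r=-\langle\dot\chi,\eta\rangle$, so $|c-1|\le\Lambda\sigma$. Differentiating the equation gives

$$Lv-\dot\mu\chi=Q\dot x+\mu\dot\chi .$$

By (14) and (15), $\|v\|_+\le B\sigma(N^{-2}+\|v\|_+)+B|\mu|$. Hence

$$\|v\|_+\le B\big(\sigma N^{-2}+|\mu|\big).$$

Pair the differentiated equation with $S$. Since $\langle\dot\chi,S\rangle=0$,

$$S_r|\dot\mu|\le2w|\langle Q,S^2\rangle|+B\sigma^2N^{-2}+B\sigma|\mu| .$$

Here $B\sigma^2\le|\delta-\delta_*|+BN^{-2}$ and $B\sigma=o(S_r)$. Integrating from $t=0$ and using (17), we get

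$$S_r\max_t|\mu|\le CN^{-2}\big(|\delta-\delta_*|+BN^{-2}\big). \tag{18}$$

It follows that $\|v\|_+\le B\sigma N^{-2}$. By (8), $\dot x_n=(1+o(1))wS_n>0$ for all $0<n<N$.

*Step 5: gluing.* Since $a$ is even and coprime to $N$, the integers $jN+na$ with $j\in\{0,1\}$ and $0\le n<N$ represent each class modulo $2N$ once. Define

$$h(jN+na+t)=x_n^{(j)}(t),\qquad h(u+2N)=h(u)+2\pi .$$

We must check that the definitions agree at half-integers.

Take the solution for $(j,t=-\frac12)$. It has $\eta_0=\eta_r=\eta_N=0$, and $\Delta x=Kf(x)$ at every interior site except $r$. Since $ar\equiv N+1\pmod{2N}$,

$$jN+(n+r)a-\tfrac12\equiv(1-j)N+na+\tfrac12\pmod{2N}.$$

So the cyclic shift $\eta_{(n+r)\bmod N}$ solves (13) for $(1-j,\,t=\frac12)$, with a suitable $\mu$ at site $N-r$. By uniqueness it is the solution constructed there. Thus $h$ is continuous.

By Step 4, $h$ increases strictly except on the intervals $[iN-\frac12,iN+\frac12]$, where it equals $i\pi$. For $|t|<\frac12$ and $0<n<N$, each $x_n$ therefore lies in its assigned cell, and (13) holds with the true force. Lemma 1 gives

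$$\Phi=\sum_{j}\int_{-1/2}^{1/2}|\mu|\,\langle\chi,\dot x\rangle\,dt\le4wS_r\max_{j,t}|\mu| ,$$

and (12) follows from (18). By (16), $|P-\omega|\le\Lambda N^{-2}$. ∎

**Distribution of the barriers** -- We call $\omega=2\pi b/N$ the *level* of the barrier. We now take $A=\ln^2N$ and show that good levels rarely leave long gaps.

**Lemma 4.** *Let $\mathcal N$ be either a single odd integer nearest to $\nu$, or the set of odd integers in $[\nu,\nu+H]$ with $\nu^{\varepsilon/2}\le H\le\nu^{1-\varepsilon/2}$. Let $l>0$, let $y$ be uniform modulo one, and put $M=l\sum_{N\in\mathcal N}\varphi(N)$. The probability that $(y,y+l]$ contains no good fraction with denominator in $\mathcal N$ is at most $8/M+o(1)$. In the second case $M\ge l\nu H/C$.*

*Proof.* The last claim follows from Möbius inversion, which gives $\sum_{\mathcal N}\varphi(N)/N=4H/\pi^2+O(\ln\nu)$.

Let $Y_N(y)$ count all reduced fractions $b/N$ in the interval. Its mean is $l\varphi(N)$. Its other Fourier coefficients are $c_N(m)\theta_m$, where $c_N$ is Ramanujan's sum and $|\theta_m|=|\sin(\pi ml)/(\pi m)|$. For every integer $d\ge1$,

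$$\sum_{m\ne0,\ d\mid m}|\theta_m|^2=\frac{\{dl\}(1-\{dl\})}{d^2}\le\frac ld . \tag{19}$$

For a prime power $q^i$,

$$c_{q^i}(m)^2=q^{2i-2}\big(\mathbf 1_{q^{i-1}\mid m}+q(q-2)\mathbf 1_{q^i\mid m}\big).$$

By multiplicativity, $c_N(m)^2$ is a nonnegative combination of the functions $\mathbf 1_{d\mid m}$. Its average over $m$ is $\varphi(N)$, so (19) gives $\operatorname{Var}Y_N\le l\varphi(N)$. This is a bound of Hausman and Shapiro [12].

For $N\ne N'$, use $|c_N(m)|\le\sum_{d\mid\gcd(N,m)}d$. With (19) and the divisor bound this gives

$$|\operatorname{Cov}(Y_N,Y_{N'})|\le l\,\nu^{o(1)}\gcd(N,N').$$

Also $\sum_{N\ne N'}\gcd(N,N')\le\sum_{d\le H}d\,(2H/d)^2\le CH^2\ln H$. Thus $Y=\sum Y_N$ has variance at most $2M$, and $\mathbb P(Y<M/2)\le8/M$.

For each $m$, at most $2N/(Am)$ residues $b$ satisfy $0<|mb/N|_{\mathbb Z}<1/(Am)$. So only $O(N/\ln N)=o(\varphi(N))$ reduced residues fail to be good. By Markov's inequality, the interval contains $M/2$ or more such fractions with probability $o(1)$. ∎

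**Momentum transport** -- In each case we find a length $\ell$ and a family of barriers, $2\pi$-periodic in $p$, with three properties:

1. Every leak is at most $C\ell/n$.
2. Every barrier lies within $o(\ell)$ of its level.
3. For $\lambda\ge1$, the fraction of momentum intervals of length $\lambda\ell$ that contain no level is at most $C/\lambda+o(1)$.

For Theorems 1 and 3(a), take $\ell=\sqrt{K^{5/2}n}$ and $H=(K^{3/2}n)^{-1/2}$. Use all good fractions with odd $N\in[\nu,\nu+H]$. Since $\nu\asymp K^{-1/2}$, condition (3) allows us to apply Lemma 4, and also the Proposition with $|\delta|\le CH/\nu$. They give $\Phi\le CK^2H=C\ell/n$ and $\sum\varphi(N)\ge1/(C\ell)$.

For Theorem 2, use the single denominator $N$, and let $\ell$ be the square bracket in the statement. Here $|\delta|\le C|\nu-N|/N$, so (12) gives property 1. Lemma 4 gives property 3.

For Theorem 3(b), let $N$ run through the odd Fibonacci numbers, with $b$ the preceding Fibonacci number. The partial quotients of $b/N$ are at most 2, so $b/N$ is $4$-good and $B$ is a constant. Choose $K=K_N(1+\delta_*)$. Then (12) gives $\Phi\le CK^{5/2}$, with no logarithm. Use this barrier and its $2\pi$-translates, with $\ell=\sqrt{K^{5/2}n}\to1$. Property 3 holds by periodicity.

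In all three cases property 2 holds because $\Lambda N^{-2}=o(\ell)$.

*Proof of Theorems 1 and 2.* Regard $p$ modulo a multiple of $2\pi$ larger than $\lambda\ell$. Extend the initial density periodically and normalize it, which does not change the law of the increments. Select a maximal $\lambda\ell$-separated set of levels.

By property 3, outside an event of probability $C/\lambda+o(1)$ there are levels on both sides of $p_0$ at distances between $2\lambda\ell$ and $3\lambda\ell$. There are then selected levels on both sides at distances between $\lambda\ell$ and $4\lambda\ell$.

Since $F$ preserves area, the density stays bounded at all times. The expected number of crossings of selected barriers in one kick is therefore at most

$$\frac{C\max\Phi}{\lambda\ell}\le\frac{C}{\lambda n}. \tag{20}$$

Outside the exceptional event, $R_n>5\lambda\ell$ requires a crossing, by property 2. Summing (20) over $n$ kicks and renaming $\lambda$ proves both theorems. ∎

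*Proof of Theorem 3.* Suppose the limit is a Brownian motion $W$ of positive variance. We make three choices.

- Fix $\lambda$ so that, with probability at least $3/4$ for small $K$, some selected level lies in $p_0+\ell\,[\lambda,4\lambda]$.
- Fix $t_1$ so that $\mathbb P(\max_{[0,t_1]}W>4\lambda)>3/4$.
- Using (20), fix $J$ so that, with probability at least $3/4$, there are at most $J$ crossings of selected barriers up to time $nt_1$.

The first and third events hold together with probability at least $1/2$.

Dvoretzky, Erdős and Kakutani [13] proved that almost surely $W$ has no point of increase. That is, there is no $\tau>0$ such that $W\le W_\tau$ on an interval just before $\tau$ and $W\ge W_\tau$ on an interval just after it. Apply this at $\tau=\inf\{t:W_t>\beta\}$. It follows that $W-\beta$ changes sign infinitely often on $[0,t_1]$, simultaneously for all $0<\beta<\max_{[0,t_1]}W$.

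Suppose this maximum exceeds $4\lambda$. For each $\beta\in[\lambda,4\lambda]$ we can then choose $J+2$ dyadic times at which $W-\beta$ has strictly alternating signs. The same times work for nearby $\beta$, so by compactness finitely many times serve all $\beta$.

Consequently there are a nonrandom finite grid and a margin $\epsilon_0>0$ such that the following event has probability greater than $2/3$. For every $\beta\in[\lambda,4\lambda]$, the sampled path passes more than $J$ times between $(-\infty,\beta-\epsilon_0)$ and $(\beta+\epsilon_0,\infty)$.

This is an open condition on finitely many values of the path. For small $K$ it therefore holds for the rescaled momentum with probability greater than $2/3$. By property 2 it is incompatible with the event of probability at least $1/2$ found above. This is a contradiction. ∎

In summary, the weakly kicked well has almost invariant curves with periods near $\nu$. They bound the typical spreading rate by $K^{5/2}$ throughout (3), and they exclude Brownian motion at that rate for every small $K$. The range (3) extends past the time $1/K$ on which the hyperbolic sawtooth map is observed to become diffusive [10]. Near the values $K_N$ the curves slow the motion by a further power of $K$. For $\alpha=1$ these values are $K_N\approx18.42/N^2$ with $N$ odd, which gives a direct numerical test.

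Our theorems concern typical orbits as $K\to0$. They give no lower bound on transport. They also do not determine the mean-square limit $\lim_{n\to\infty}\langle p_n^2/2\rangle/n$ at fixed $K$, which [3] estimates and which rare fast orbits could dominate. Adding the barriers as resistances in series suggests a long-time coefficient of at most order $K^{5/2}/\ln(1/K)$. We have not proved this.
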